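# Six minors and the generalized eigenspace of a $p$-irregular CM form of weight one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betina and Dimitrov computed the $q$-expansions of the non-classical overconvergent forms in the generalized eigenspace of a $p$-irregular CM form of weight one. Their proof rests on a structure theorem for the eigencurve. We give a short direct proof. Ordinarity says that a $2\times4$ matrix over the Hecke algebra has rank at most one. Its six minors, together with the oldform $\theta(q^p)$, determine the eigenspace.

## 1. Statement and earlier work

### Notation

Let $K$ be an imaginary quadratic field and $p=\mathfrak p\bar{\mathfrak p}$ any prime that splits in $K$. Fix an embedding $\bar{\mathbb Q}\subset\bar{\mathbb Q}_p$ inducing $\mathfrak p$, and let $\log$ be the $p$-adic logarithm with $\log p=0$. Fix a complex conjugation $\tau$, and put $\bar c(g)=c(\tau g\tau)$ for any function $c$ on $G_K$. Decomposition and inertia groups are written $G_\ell\supset I_\ell$. Frobenius elements are arithmetic, and $\chi$ is the cyclotomic character.

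Let $\psi$ be a finite order character of $G_K$, unramified above $p$, such that
$$\varphi:=\psi/\bar\psi\neq1,\qquad \alpha:=\psi(\mathfrak p)=\psi(\bar{\mathfrak p}).$$
Put $\psi(\mathfrak l)=0$ when $\psi$ is ramified at $\mathfrak l$. Let $\theta$ be the weight one newform attached to $\rho_f=\operatorname{Ind}_K^{\mathbb Q}\psi$, with character $\varepsilon$. Its level $N$ is the conductor of $\rho_f$, a multiple of the discriminant of $K$. Its unique $p$-stabilization is
$$f=\theta(q)-\alpha\,\theta(q^p)=\sum a_nq^n.$$

Let $V$ be the generalized eigenspace of $f$, for $U_p$ and the $T_\ell$ with $\ell\nmid Np$, in the overconvergent cusp forms of weight one, tame level $N$ and character $\varepsilon$. Let $V_0\subset V$ be the subspace where the coefficients of $q$ and $q^p$ vanish. It is a complement to the classical plane spanned by $f$ and $\theta(q^p)$.

Let $H/K$ be the extension cut out by $\varphi$. The prime $p$ splits completely in $H$. Let $v$ be the prime of $H$ given by our embedding. For $u\in H^\times$ put
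$$u^\varphi=\sum_{h\in \operatorname{Gal}(H/K)}\varphi(h)^{-1}\otimes h(u)\in\bar{\mathbb Q}\otimes H^\times,$$
and extend $\log$ and $\tau$ linearly over $\bar{\mathbb Q}$. By Dirichlet's theorem the $\varphi$-part of $\bar{\mathbb Q}\otimes\mathcal O_H^\times$ is a line, spanned by some $u_0^\varphi$. By the Baker–Brumer theorem [Br], $\log$ is injective on $\bar{\mathbb Q}\otimes\mathcal O_H^\times$. So the *slope*
$$S=S_\varphi=-\log u_0^\varphi\,/\log\tau(u_0^\varphi)$$
is defined and nonzero.

For primes $\mathfrak l$ of $K$ and $\lambda$ of $H$, choose generators $u_{\mathfrak l}$ and $u_\lambda$ of positive powers of them, and put
$$\mathcal L_{\mathfrak l}=-\frac{\log u_{\mathfrak l}}{\operatorname{ord}_{\mathfrak l}u_{\mathfrak l}},\qquad
\mathcal L_{\varphi,\lambda}=-\frac{\log u_\lambda^\varphi+S_\varphi\log\tau(u_\lambda^\varphi)}{\operatorname{ord}_\lambda u_\lambda}.$$
The anticyclotomic invariants of [BD2, §1] are
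$$L=\mathcal L_-(\varphi)=\mathcal L_{\bar\varphi,v}-2\mathcal L_{\mathfrak p},\qquad
L'=\mathcal L_-(\bar\varphi)=\mathcal L_{\varphi,v}-2\mathcal L_{\mathfrak p}.$$

Suppose that $\ell$ does not split in $K$ and that $\psi$ is unramified at the prime $\mathfrak l$ above it. Then $\mathfrak l$ splits completely in $H$. Let $\lambda$ be the prime of $H$ below the place defining $G_\ell$. Let $\gamma\in G_\ell$ be a Frobenius element if $\ell$ is inert, and an element of $I_\ell\smallsetminus G_K$ if $\ell$ is ramified. Put
$$\mathcal L_{\psi,\ell}=\psi(\tau\gamma)\mathcal L_{\varphi,\lambda}.$$

### The theorem

**Theorem.** *Assume $L+L'\ne0$. Then $\dim V=4$, and $V_0$ has a basis $F_1,F_2$ with the following coefficients at primes $\ell\neq p$.*

| $\ell$ | $a_\ell(F_1)$ | $a_\ell(F_2)$ |
|---|---|---|
| split, $\ell=\mathfrak l\bar{\mathfrak l}$ | $(\mathcal L_{\mathfrak l}-\mathcal L_{\bar{\mathfrak l}})(\psi(\mathfrak l)-\psi(\bar{\mathfrak l}))$ | $0$ |
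| inert, $\ell\nmid N$ | $0$ | $\mathcal L_{\psi,\ell}$ |
| not split, dividing $N$ | $0$ | $\psi(\mathfrak l)\mathcal L_{\psi,\ell}$ |

*The last entry means $0$ if $\psi(\mathfrak l)=0$. Every $\sum a_n^\dagger q^n\in V_0$ satisfies $a^\dagger_{mn}=a_ma_n^\dagger+a_na_m^\dagger$ for coprime $m,n$, and, for $r\geq2$,*
$$a^\dagger_{\ell^r}=\begin{cases}a_\ell a^\dagger_{\ell^{r-1}}+a_{\ell^{r-1}}a^\dagger_\ell-\varepsilon(\ell)a^\dagger_{\ell^{r-2}}&\text{if }\ell\nmid Np,\\ r\,a_\ell^{r-1}a_\ell^\dagger&\text{if }\ell\mid Np.\end{cases}$$

This contains the main theorem of Betina and Dimitrov [BD1, Theorem A]. They assume $LL'(L+L')\ne0$ and choose $\xi$ with $\xi^2=L'/(LS)$. Their basis is
$$f^\dagger_\Theta=F_1,\qquad f^\dagger_{\mathcal F}=\frac{2\xi L}{L+L'}F_2.$$

### Earlier work

Darmon, Lauder and Rotger [DLR] conjectured that the generalized eigenspace of any $p$-irregular weight one cusp form has dimension four. They described its $q$-expansions assuming this. The difficulty is to show that the predicted forms exist and that there are no others. Lee [Le] treated quadratic $\varphi$. There are two general approaches.

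* The proof in [BD1] differentiates the four Hida families through $f$. It relies on the structure theorem [BD2, Theorem B]. That theorem is proved using deformation rings of non-split reducible representations of $G_K$, an $R=T$ theorem for the non-CM components, and a computation of congruence ideals.
* Betina, Maksoud and Pozzi [BMP] obtain the structure theorem for general irregular weight one forms, under two regulator hypotheses. They avoid deformation rings. Instead they study Selmer groups and higher-order deformations along the normalization of each component.

### What is new

The contribution is the proof. The structure theorem is replaced by Lemma 1, an elementary statement that gives both the existence of the forms and the upper bound. We use no deformation ring, Selmer group or congruence ideal. We never decompose the Hecke algebra into components, and we do not need to construct any family through $f$, even the CM ones.

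Nothing from [BD1], [BD2] or [BMP] is assumed. The inputs are class field theory and the general facts (A)–(C) of §3. As by-products, §6 recovers the four families and the cross-ratios of [BD1, Theorem B], and shows that the hypothesis $L+L'\neq0$ is necessary. That $\dim V=4$ exactly when $L+L'\ne0$ can also be read off from [BD2].

Some ideas are borrowed. Expressing ordinarity by equations that do not mention the ordinary line follows Snowden [Sn] and Calegari–Geraghty [CG]. The use of the oldform is akin to "doubling" in [CG]. Lemma 2 is routine. Lemma 3 and the final trace calculation follow [DLR], [BD2, §1] and [BD1, §3], and are proved again here.

## 2. The algebraic lemma

**Lemma 1.** *Let $E$ be a field and $(A,\mathfrak m)$ a noetherian local $E$-algebra with residue field $E$. Let $S,L,L'\in E$ with $S\neq0$ and $\Sigma:=L+L'\ne0$. Suppose that $\mathfrak m=(x,y,z,w)$ and that:*

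*(a) $X:=x+z$ is not a zero divisor;*

*(b) the $2\times2$ minors of the following matrix lie in $\mathfrak m^3$:*
$$\begin{pmatrix}x&y&w&L'y\\ Sy&z&LSy&w\end{pmatrix};\tag{1}$$

*(c) $w\notin(x,y,z)+\mathfrak m^2$.*

*Then $\mathfrak m^2=X\mathfrak m$, and $x,y,z,w$ is a basis of $\mathfrak m/\mathfrak m^2$.*

*Proof.* Modulo $\mathfrak m^3$ the six minors give
$$Sy^2\equiv xz,\quad xw\equiv L'xz,\quad zw\equiv Lxz,\quad w^2\equiv LL'xz,\quad yw\equiv Lxy\equiv L'yz.\tag{2}$$
Hence
$$\Sigma\,xz\equiv Xw,\qquad \Sigma\,xy\equiv L'Xy,\qquad \Sigma\,yz\equiv LXy.\tag{3}$$
Also $x^2=Xx-xz$ and $z^2=Xz-xz$. So all ten quadratic monomials lie in $X\mathfrak m+\mathfrak m^3$, and $\mathfrak m^2=X\mathfrak m$ by Nakayama's lemma.

Now $\mathfrak m^3=X\mathfrak m^2$. By (a), $Xu\in\mathfrak m^3$ implies $u\in\mathfrak m^2$. If $u$ is a linear combination of $x,y,z,w$, then (c) forces its coefficient of $w$ to vanish.

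Suppose that $r=aX+bx+cy+dw\in\mathfrak m^2$, with $a,b,c,d\in E$. Then $d=0$ by (c). The products $zr$, $yr$ and $wr$ lie in $\mathfrak m^3$, and (2) and (3) give in turn
$$\begin{aligned}
\Sigma\, zr&\equiv X(a\Sigma z+bw+cLy),&&\text{so } b=0;\\
S\Sigma\, yr&\equiv X(aS\Sigma y+cw),&&\text{so } c=0;\\
wr&=X(aw),&&\text{so } a=0.
\end{aligned}$$
Thus $X,x,y,w$ are independent modulo $\mathfrak m^2$. ∎

## 3. The Hecke algebra

Take coefficients in a finite extension $E/\mathbb Q_p$ containing the values of $\psi$. Write $T_\ell$ also for $U_\ell$ when $\ell\mid Np$. Let $R=E\langle X/p^\nu\rangle$, with $\nu$ large, be the ring of functions on a small disc about weight one. The integer weights in this disc are the $k\equiv1 \bmod (p-1)p^\nu$, at $X=1-k$. We use three standard facts, none specific to CM or to irregular forms.

**(A) Families** ([Co1], [Co2]; [Bu] for all $p$ and $N$). There is a finite free $R$-module $\mathcal M$ with Hecke operators $T_n$ whose fibre at each integer weight $k$ is the space of slope zero overconvergent cusp forms of weight $k$, tame level $N$ and character $\varepsilon$. For $k\ge3$ this fibre is classical. It is then spanned over $\bar{\mathbb Q}_p$ by forms $f'(q^d)$, where $f'$ is the ordinary $p$-stabilization of a newform of level $N'$ and $dN'\mid N$.

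**(B) Galois representations** (Deligne; [Ri], [Ca], [Wi]). Each such $f'$ has an irreducible representation $\rho_{f'}$ with determinant $\varepsilon\chi^{k-1}$ and prime-to-$p$ conductor $N'$. For $\ell\ne p$, the coefficient $a_\ell(f')$ is the trace of Frobenius on the $I_\ell$-coinvariants. There is a $G_p$-stable line with unramified quotient, and Frobenius acts on the quotient by $a_p(f')$.

The ring of convergent power series is henselian, so Hecke idempotents lift from weight one to a smaller disc. After increasing $\nu$ we may therefore replace $\mathcal M$ by the direct summand whose fibre in weight one is $V$. Let $\mathbb T\subset\operatorname{End}_R\mathcal M$ be the $R$-algebra generated by $U_p$ and the $T_\ell$ with $\ell\nmid Np$. Put
$$A=\mathbb T\otimes_RE[[X]].$$
This is a local ring $(A,\mathfrak m)$ with residue field $E$. Since $R$ is a principal ideal domain, $\mathbb T$ is free over $R$. So $\mathbb T\subset A$, and $X$ is not a zero divisor in $A$.

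An endomorphism of $\mathcal M$ that vanishes in all weights $k\ge3$ is zero. The algebra $\mathbb T$ acts semisimply in those weights, so an element of $\mathbb T$ that vanishes at every $f'$ is zero. We refer to these two statements as *density*.

**(C) Interpolation** ([Wi, §2.2], [Ch, §7]). The traces of the $\rho_{f'}$ interpolate to a continuous pseudocharacter $G_{\mathbb Q}\to\mathbb T$. As $\rho_f$ is odd and absolutely irreducible, after increasing $\nu$ this is the trace of a continuous representation
$$\rho:G_{\mathbb Q}\to \mathrm{GL}_2(\mathbb T).$$
It specializes to $\rho_f$ and to each $\rho_{f'}$, and $\det\rho=\varepsilon\exp(-X\log\chi)$.

**Lemma 2.** *For every prime $\ell\ne p$ the group $\rho(I_\ell)$ is finite, and*
$$T_\ell=\text{the average of }\operatorname{tr}\rho(g)\text{ over }g\in\operatorname{Frob}_\ell I_\ell.\tag{4}$$
*In particular all $T_n$ lie in $\mathbb T$. The map $\partial\mapsto\sum\partial(T_n)q^n$ is an isomorphism $\operatorname{Hom}_E(A/XA,E)\to V$.*

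*Proof.* Let $G'=G_\ell\cap\ker\rho_f$ and $I'=I_\ell\cap G'$. Suppose $\rho(I')\equiv1\bmod\mathfrak m^n$ for some $n\geq1$. Then $\rho-1$ gives a continuous homomorphism $I'\to M_2(\mathfrak m^n/\mathfrak m^{n+1})$ that is invariant under conjugation by $G'$. It factors through the tame quotient $\mathbb Z_p(1)$, on which a Frobenius of $G'$ acts by a positive power of $\ell$. So it is zero. By induction $\rho(I')=1$, and $\rho(I_\ell)$ is finite.

The average of $\rho(i)\rho_f(i)^{-1}$ over $I_\ell$ is invertible over $A$ and conjugates $\rho_f|_{I_\ell}$ to $\rho|_{I_\ell}$. Comparing characters gives $\rho_{f'}|_{I_\ell}\cong\rho_f|_{I_\ell}$ for every $f'$ and every $\ell\neq p$. Hence $N'=N$, and the fibres of weight $k\geq 3$ are spanned by the $f'$ themselves. By (B), identity (4) holds on each $f'$. It therefore holds by density.

A nonzero form $F\in V$ has some $a_n(F)=a_1(T_nF)\ne0$. So $a_1$ generates $V^*$ as an $A$-module. By Nakayama's lemma the faithful $A$-module $\operatorname{Hom}_R(\mathcal M,E[[X]])$ is cyclic, hence free of rank one. Reducing modulo $X$ shows that $t\mapsto a_1\circ t$ is an isomorphism $A/XA\to V^*$. Now dualize. ∎

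## 4. Two cocycles

Normalize class field theory so that uniformizers map to Frobenius elements. Choose $\sigma\in I_p$ and $\Phi\in G_p$ corresponding to $1+p$ and $p$ in $\mathbb Q_p^\times$.

**Lemma 3.** *The space $H^1(K,E)$ has a basis $\kappa,\bar\kappa$ with $\kappa+\bar\kappa=-\log\chi$, and $H^1(K,\varphi)$ is spanned by the class of a cocycle $\eta$, such that the following hold. The homomorphisms $\kappa$ and $\eta|_{G_H}$ are unramified outside $p$, and*
$$\kappa(\operatorname{Frob}_{\mathfrak l})=\mathcal L_{\mathfrak l},\qquad \eta(\operatorname{Frob}_\lambda)=\mathcal L_{\varphi,\lambda}\qquad(\mathfrak l,\lambda\nmid p).$$
*At $p$,*
$$\begin{aligned}(\kappa,\bar\kappa,\eta,\bar\eta)(\sigma)&=\log(1+p)\cdot(1,\ 0,\ 1,\ S),\\
(\kappa,\bar\kappa,\eta,\bar\eta)(\Phi)&=\bigl(\mathcal L_{\mathfrak p},\ -\mathcal L_{\mathfrak p},\ L'+2\mathcal L_{\mathfrak p},\ S(L+2\mathcal L_{\mathfrak p})\bigr).\end{aligned}$$

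*Proof.* For a number field $F$, continuous homomorphisms $G_F\to E$ are unramified outside $p$. They correspond bijectively to the continuous homomorphisms $(\mathcal O_F\otimes\mathbb Z_p)^\times\to E$ that kill $\mathcal O_F^\times$. Let $\kappa$ correspond to $\log$ at $\mathfrak p$ and $0$ at $\bar{\mathfrak p}$. Then $\kappa,\bar\kappa$ is a basis, with sum $-\log\chi$.

Restriction identifies $H^1(K,\varphi)$ with the $\varphi$-equivariant homomorphisms $G_H\to E$. Since $p$ splits completely in $H$, the $\varphi$-equivariant homomorphisms on $(\mathcal O_H\otimes\mathbb Z_p)^\times$ are
$$u\mapsto a\log u^\varphi+b\log\tau(u^\varphi)\qquad(a,b\in E),$$
with logarithms taken at $v$. Such a map kills the global units exactly when $b=Sa$. Let $\eta$ correspond to $(a,b)=(1,S)$. This gives the values at $\sigma$.

The reciprocity law for $u_\lambda$ reads
$$\log u_\lambda^\varphi+S\log\tau(u_\lambda^\varphi)+\operatorname{ord}_\lambda(u_\lambda)\,\eta(\operatorname{Frob}_\lambda)=0.$$
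Since $\log p=0$, it also holds for $\lambda=v$, with $\Phi$ in place of $\operatorname{Frob}_\lambda$. This gives the remaining values of $\eta$. Those of $\kappa$ follow in the same way from $u_{\mathfrak l}$. Next, $\log\chi(\Phi)=0$ gives $\bar\kappa(\Phi)$. Finally, $\bar\eta/S$ represents the class normalized in the same way for $\bar\varphi$, so $\bar\eta(\Phi)=S\mathcal L_{\bar\varphi,v}$. ∎

## 5. Proof of the theorem

**Step 1: generators.** Lift a $\psi$-eigenvector of $\rho_f|_{G_K}$ to $e_1\in A^2$, and put $e_2=\rho(\tau)e_1$. In this basis
$$\rho(\tau)=J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \rho_f|_{G_K}=\operatorname{diag}(\psi,\bar\psi).$$

Write $\rho\equiv(1+c)\rho_f\bmod\mathfrak m^2$. On $G_K$, the entry $c_{11}$ is a homomorphism and $c_{12}$ is a $\varphi$-cocycle, both with values in $\mathfrak m/\mathfrak m^2$. Conjugation by $\tau$ gives $c_{22}=\bar c_{11}$ and $c_{21}=\bar c_{12}$. Conjugating $\rho$ by $1+mJ$, with $m\in\mathfrak m$, fixes $J$ and adds the coboundary $m(1-\varphi)$ to $c_{12}$. By Lemma 3 we may thus assume that, for some $x,y,z\in\mathfrak m$,
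$$c|_{G_K}=\begin{pmatrix}x\kappa+z\bar\kappa&y\eta\\ y\bar\eta&z\kappa+x\bar\kappa\end{pmatrix}.\tag{5}$$

Taking determinants gives $x+z\equiv X\bmod \mathfrak m^2$. Choose $z$ so that $x+z=X$. Then hypothesis (a) of Lemma 1 holds. Put
$$w=1-U_p/\alpha-\mathcal L_{\mathfrak p}X.$$
The algebra $A$ is generated over $E[[X]]$ by $U_p$ and traces of $\rho$. By (5) and $\rho(\tau)=J$, the elements $x,y,z,w$ span $\mathfrak m/\mathfrak m^2$. So they generate $\mathfrak m$.

**Step 2: the minors.** Put
$$P=\frac{\rho(\sigma)-1}{\log(1+p)},\qquad Q=\frac{\rho(\Phi)-U_p}{\alpha}-2\mathcal L_{\mathfrak p}P.$$
Compute first in a basis of $\mathbb T^2$. At each $f'$, all four columns of $(P\mid Q)$ lie in the line given by (B). By density the $2\times2$ minors of $(P\mid Q)$ vanish. This property is unchanged by a change of basis over $A$.

In the basis of Step 1, formula (5) and Lemma 3 give
$$P\equiv\begin{pmatrix}x&y\\Sy&z\end{pmatrix},\qquad Q\equiv\begin{pmatrix}w&L'y\\LSy&w\end{pmatrix}\pmod{\mathfrak m^2}.$$
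So hypothesis (b) holds.

**Step 3: the oldform.** The form $\theta(q^p)$ is an eigenvector for the $T_\ell$ with $\ell\nmid Np$, and $(U_p-\alpha)\theta(q^p)=f$. Hence the functional
$$\delta(t)=a_1\bigl(t\cdot\theta(q^p)\bigr)$$
on $A$ kills $1$, $X$, $\mathfrak m^2$ and these $T_\ell$, while $\delta(U_p)=1$. In particular $\delta(w)\neq0$.

By Chebotarev's theorem $\delta$ kills $\operatorname{tr}\rho(g)$ for all $g$. It therefore kills $\operatorname{tr}(P\rho(g))$, which is congruent to $\operatorname{tr}(P\rho_f(g))$ modulo $\mathfrak m^2$. The matrices $\rho_f(g)$ span $M_2(E)$, so $\delta$ kills the entries of $P$. Thus $\delta$ kills $x,y,z$, and hypothesis (c) holds.

**Step 4: the eigenspace.** By Lemma 1, the algebra $A/XA$ has basis $1,x,y,w$, and its maximal ideal has square zero. By Lemma 2, $\dim V=4$, and $V_0$ consists of the series $\sum\partial(T_n)q^n$ with $\partial1=\partial w=0$. The values $\partial x=-\partial z$ and $\partial y$ can be chosen freely. Let $F_1$ and $F_2$ correspond to $(\partial x,\partial y)=(1,0)$ and $(0,1)$.

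Each such $\partial$ kills $1$ and $\mathfrak m^2$, so it is a derivation at $f$. The recursions of the theorem are the Leibniz rule applied to the Hecke relations in $A/XA$. These are $T_{mn}=T_mT_n$ for coprime $m,n$, together with
$$T_{\ell^r}=T_\ell T_{\ell^{r-1}}-\varepsilon(\ell)T_{\ell^{r-2}}\quad(\ell\nmid Np),\qquad T_{\ell^r}=T_\ell^r\quad(\ell\mid Np).$$

**Step 5: the coefficients.** We claim that
$$\partial\operatorname{tr}\rho(g)=\begin{cases}\partial x\cdot(\psi-\bar\psi)(g)\,(\kappa-\bar\kappa)(g)&\text{if }g\in G_K,\\ \partial y\cdot\psi(\tau g)\,\eta(g^2)&\text{if }g\notin G_K.\end{cases}\tag{6}$$
The first line is immediate from (5). For the second, $\operatorname{tr}\rho(g)\in\mathfrak m$, and the upper right entry of $\rho(g^2)=\operatorname{tr}\rho(g)\cdot\rho(g)-\det\rho(g)$ gives
$$y\,\eta(g^2)\,\bar\psi(g^2)\equiv\operatorname{tr}\rho(g)\,\psi(g\tau)\pmod{\mathfrak m^2}.$$
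Since $\bar\psi(g^2)=\psi(\tau g)\psi(g\tau)$, the claim follows.

By (4), it remains to average (6) over $\operatorname{Frob}_\ell I_\ell$.

* *Split $\ell$.* The coset lies in $G_K$. On it $\kappa-\bar\kappa$ is constant, equal to $\mathcal L_{\mathfrak l}-\mathcal L_{\bar{\mathfrak l}}$. The average of $\psi-\bar\psi$ is $\psi(\mathfrak l)-\psi(\bar{\mathfrak l})$, whether or not these characters are ramified.

* *Inert $\ell\nmid N$.* Take $g=\gamma$. Then $\gamma^2$ is a Frobenius element at $\lambda$, so $\partial T_\ell=\partial y\cdot\mathcal L_{\psi,\ell}$.

* *Ramified $\ell$ with $\psi(\mathfrak l)\neq0$.* The half of the coset inside $G_K$ contributes zero, because $\mathfrak l=\bar{\mathfrak l}$. An element of the other half is $g=\gamma g'$, with $g'$ a Frobenius element at $\mathfrak l$. Then $\psi(\tau g)=\psi(\tau\gamma)\psi(\mathfrak l)$. Also $g^2\in G_H$ lifts $\operatorname{Frob}_\lambda^2$, so $\eta(g^2)=2\mathcal L_{\varphi,\lambda}$. The average is $\partial y\cdot\psi(\mathfrak l)\mathcal L_{\psi,\ell}$.

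* *Non-split $\ell$ with $\psi(\mathfrak l)=0$.* Here $\rho_f$ has no $I_\ell$-invariants. The average of $\rho$ over $I_\ell$ is an idempotent that vanishes modulo $\mathfrak m$, so it is zero. Thus $T_\ell=0$.

These are the entries of the table, and the theorem is proved. ∎

## 6. Two by-products

**The four families and their cross-ratios.** Assume $LL'\Sigma\ne0$, and enlarge $E$ to contain $\xi$. Since $\mathfrak m^2=X\mathfrak m$, the module $A'=X^{-1}\mathfrak m\subset A[1/X]$ is a ring. The algebra $A'/XA'$ has basis $x/X,\ y/X,\ z/X,\ w/X$, and the proof of Lemma 1 derives its multiplication table from (2). So each solution of (2) in $E^4$ with $x+z=1$ defines a character of this algebra. Four distinct solutions are
$$(x,y,z,w)=(1,0,0,0),\qquad(0,0,1,0),\qquad\Sigma^{-1}(L',\ \pm\xi L,\ L,\ LL').$$
Hence $A'/XA'=E^4$. Lifting idempotents gives $A'=E[[X]]^4$, so
$$A=E+X\cdot E[[X]]^4 .$$
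Thus exactly four branches pass through $f$, each étale over weight space.

On each branch the columns of $P/X$ span the ordinary line. Substituting the four solutions shows that these lines reduce to those spanned by $e_1$, $e_2$ and $\pm\xi e_1+e_2$. The two families with CM by $K$ have $G_K$-stable ordinary lines, so they are the first two. The four lines have coordinates $\infty,0,\xi,-\xi$, with cross-ratio $-1$. The line fixed by $\tau$ has coordinate $1$, and $\infty,0,1,\xi$ have cross-ratio $\xi$. This is [BD1, Theorem B].

**The hypothesis is necessary.** Suppose $L+L'=0$. Steps 1–3 and the congruences (3) still hold, so $Xw\in\mathfrak m^3$. If the conclusion of the theorem held, the recursions would show that $\mathfrak m^2$ kills $V$, so that $\mathfrak m^2\subset XA$. Equality would make $\mathfrak m$ invertible, hence principal, and give $\dim V\le2$. So $\mathfrak m^2\subset X\mathfrak m$. Then $Xw\in X\mathfrak m^2$, so $w\in\mathfrak m^2$, contradicting Step 3.
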